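\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}

\title[Jacobian Matrices Satisfying a Quadratic Equation]
{Global Inversion of Maps Whose Jacobian Matrices Satisfy a Quadratic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we prove that a polynomial map $z-H(z)$ in characteristic zero is an automorphism whenever $(JH)^2=0$. There is no restriction on the dimension or the degree, and $H$ need not be homogeneous. This contains both the square-zero theorem of Bass, Connell and Wright for homogeneous maps and Wang's theorem for quadratic maps. The proof is topological, and gives the same conclusion for smooth maps of $\bR^n$ and entire maps of $\bC^n$, with no condition at infinity. We then show that, in every dimension $n\neq 2$, a Keller map is an automorphism if the minimal polynomial of its Jacobian matrix has degree at most two. Applications to envelopes of automorphisms and to the rooted tree expansion of the inverse are also derived.
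\end{abstract}

\maketitle

\section{\bf Introduction}\label{S1}

Let $K$ be a commutative $\bQ$-algebra with identity and $z=(z_1,\dots,z_n)$ a tuple of commuting variables. For a polynomial map $F\in K[z]^n$, we write $JF$ for its Jacobian matrix, and we call $F$ a {\it Keller map} if $\det JF$ is a unit. The {\it inversion problem} asks for a description of the inverse of $F$, and above all for conditions under which the inverse is polynomial. Keller's Jacobian conjecture predicted that being a Keller map is enough.

Rooted trees enter through the deformation $F_t=z-tH$. Its formal inverse $G_t$ is a sum of terms indexed by rooted trees (\cite{BCW}, \cite{Wr1}). Zhao placed the generating function of all rooted trees in a noncommutative symmetric system over the Grossman-Larson Hopf algebra \cite{Z1}, as part of a program aimed at the inversion problem \cite{Z2}. The chains in that system correspond to the vector fields $(JH)^{m-1}H$. The underlying question, which goes back to Bass, Connell and Wright, is when an identity $(JH)^r=0$ forces the sum over all trees to terminate.

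Some bound on $r$ is needed. In July 2026, Alp\"oge disproved the Jacobian conjecture for $n\geq 3$ (see \cite{Ga}), and the reduction of \cite{BCW} then gives non-invertible maps $z-H$ with $JH$ nilpotent. For explicit examples, see \cite{dB2}. It is therefore natural to ask which parts of the conjecture are true in all dimensions.

Two classical results are of this kind. Wang \cite{Wa} proved that Keller maps of degree two are invertible. Bass, Connell and Wright \cite[Chapter III]{BCW} proved that $z-H$ is invertible when $H$ is {\it homogeneous} and $(JH)^2=0$. In that case Euler's formula gives $JH\cdot H=0$, and $G_t=z+tH$. For homogeneous $H$ with $(JH)^3=0$, invertibility is known when $JH$ is symmetric \cite{Wr2} and when the components of $H$ are powers of linear forms (\cite{YB}; see also \cite{ABCH}). Without homogeneity, it is known under conditions which compare $JH$ at different points, such as strong nilpotency (\cite{EH}, \cite{dB1}) and Sun's additive nilpotency (see \cite{GBDS}). To our knowledge, the first case $r=2$ of the question has remained open for general $H$. We settle it here.

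\begin{theo}\label{Main-Poly}
Let $H\in K[z]^n$ satisfy $(JH)^2=0$. Then $z-H$ is a polynomial automorphism.
\end{theo}

The general case is quite different from the homogeneous one. Every quadratic Keller map can be encoded in it, and $G_t$ can have arbitrarily large degree in $t$ (see Example \ref{Ex-Wang}). We deduce Theorem \ref{Main-Poly} from a global inverse function theorem in which polynomials play no role.

\begin{theo}\label{Main-Smooth}
Let $H:\bR^n\to\bR^n$ be a $C^\infty$ map with $(JH)^2=0$ at every point. Then $\id-H$ is a diffeomorphism of $\bR^n$ onto itself. Likewise, if $H:\bC^n\to\bC^n$ is holomorphic and $(JH)^2=0$, then $\id-H$ is biholomorphic.
\end{theo}

In particular, such a map $H$ has exactly one fixed point. For earlier work on the injectivity of maps with unipotent Jacobian matrices and on the related fixed point problem, see \cite{CM}, \cite{Ca} and \cite{Ku}.

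The condition $(JH)^2=0$ is a quadratic equation for the Jacobian matrix of $z-H$. Our third result treats all quadratic equations, including those with non-constant coefficients.

\begin{theo}\label{Main-Quad}
Let $K$ be a field of characteristic zero and $F\in K[z]^n$ a Keller map, with $n\neq 2$. If the minimal polynomial of $JF$ over $K(z)$ has degree at most two, then $F$ is a polynomial automorphism.
\end{theo}

For $n=2$ the hypothesis always holds, by the Cayley-Hamilton theorem. The excluded case is thus exactly the plane Jacobian conjecture, which we do not settle.

The idea behind Theorem \ref{Main-Smooth} is the following. The affine subspaces $x+\im JH(x)$ partition $\bR^n$, and $F=\id-H$ moves each of them by a translation. To study $F^{-1}$ of a half-space $\{\xi\geq c\}$, we may discard all the subspaces on which the linear form $\xi$ is not constant, since they contribute nothing to compactly supported cohomology. What remains is the critical set of the function $\xi\circ H$. By Sard's theorem, this set falls apart according to the critical values. On each part, replacing $\id$ by $F$ only changes the constant $c$. Hence preimages of half-spaces under $F$ have the same cohomology as half-spaces, and this forces $F$ to be bijective.

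The last step is a form of the topological Radon inversion of Viro \cite{Vi} and Schapira \cite{Sc}. Criteria for global inversion in terms of preimages of hyperplanes were studied by Nollet and Xavier \cite{NX} and by Balreira \cite{Ba}. What is new here is the way in which such a criterion is verified. The proof of Theorem \ref{Main-Quad} also uses an observation of Boillat \cite{Bo} on multiple eigenvalues of systems of conservation laws.

The paper is organized in the following way. In Section \ref{S2}, we construct the partition into affine subspaces. In Section \ref{S3}, we recall the facts on cohomology that we need and prove two topological lemmas. In Section \ref{S4}, we prove an inversion theorem which involves no nilpotency assumption (Theorem \ref{Leaf-Thm}) and derive Theorems \ref{Main-Poly} and \ref{Main-Smooth} from it. In Section \ref{S5}, we prove Theorem \ref{Main-Quad}. In Section \ref{S6}, we give applications and return to rooted trees.

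\section{\bf The Leaves of a Map with Square-Zero Jacobian Matrix}\label{S2}

In this section, we show that a smooth map with square-zero Jacobian matrix is constant on the members of a partition of $\bR^n$ into affine subspaces. The rank of the Jacobian matrix is allowed to vary. We then give a family of examples.

Throughout the paper, {\it smooth} means $C^\infty$. For a smooth map $H:\bR^n\to\bR^n$, we set
\begin{align}
N(x):=JH(x),\qquad E(x):=\im N(x),\qquad L(x):=x+E(x).
\end{align}
We denote by $B_x(a,b)$ the second derivative of $H$ at $x$ in the directions $a$ and $b$. It is symmetric in $a$ and $b$.

\begin{defi}\label{Def-Leaves}
We say that $H$ {\it has affine leaves} if $E(x')=E(x)$ whenever $x'\in L(x)$. In this case the subspaces $L(x)$ form a partition of $\bR^n$, and we call them the {\it leaves} of $H$.
\end{defi}

\begin{propo}\label{Leaves}
Let $H:\bR^n\to\bR^n$ be smooth with $(JH)^2=0$. Then
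\begin{align}\label{Leaf-Id}
H\bigl(x+N(x)a\bigr)=H(x)\qquad\text{for all } x,a\in\bR^n,
\end{align}
and $H$ has affine leaves.
\end{propo}

\begin{proof}
Differentiating $N(x)^2a=0$ with respect to $x$ in the direction $a$, we get
\begin{align}\label{Diff-Id}
B_x\bigl(a,N(x)a\bigr)+N(x)B_x(a,a)=0.
\end{align}
Consider the system of ordinary differential equations
\[
\dot x=N(x)a,\qquad \dot a=B_x(a,a).
\]
Along any solution, the derivative of $N(x)a$ is the left side of Eq.\,(\ref{Diff-Id}). So $x$ moves on a straight line with constant velocity. The derivative of $H(x)$ is $N(x)^2a=0$. Solutions starting in a bounded set exist for a uniform positive time. Hence, for each bounded set $C\subset\bR^n\times\bR^n$, there is $\delta>0$ such that
\begin{align}\label{Local-Id}
H\bigl(x+sN(x)a\bigr)=H(x)
\end{align}
for all $(x,a)\in C$ and $0\leq s\leq\delta$.

Now fix an open ball $O\subset\bR^n\times\bR^n$. Let $s_0$ be the supremum of the numbers $\sigma$ such that Eq.\,(\ref{Local-Id}) holds for all $(x,a)\in O$ and $0\leq s\leq\sigma$. Suppose that $s_0<\infty$. By continuity, Eq.\,(\ref{Local-Id}) holds on $O$ for $s=s_0$. Differentiating this identity with respect to $x$ in the direction $a$ gives $N(x_1)a_1=N(x)a$, where
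\[
x_1:=x+s_0N(x)a,\qquad a_1:=a+s_0B_x(a,a).
\]
As $(x,a)$ runs over $O$, the pairs $(x_1,a_1)$ form a bounded set. With the number $\delta$ attached to that set, we have, for $0\leq s\leq\delta$,
\[
H\bigl(x+(s_0+s)N(x)a\bigr)=H\bigl(x_1+sN(x_1)a_1\bigr)=H(x_1)=H(x).
\]
This contradicts the choice of $s_0$. So $s_0=\infty$, and Eq.\,(\ref{Leaf-Id}) follows since $O$ was arbitrary.

Finally, let $x'=x+N(x)a$. Differentiating Eq.\,(\ref{Leaf-Id}) with respect to $x$ in any direction $b$ gives
\[
N(x')\bigl(b+B_x(b,a)\bigr)=N(x)b.
\]
Thus $E(x)\subseteq E(x')$ whenever $x'\in L(x)$. But then $x-x'\in E(x')$, that is, $x\in L(x')$. So the opposite inclusion holds as well.
\end{proof}

\begin{exam}\label{Ex-Wang}
Let $\Phi(s)=s+q(s,s)$ be a quadratic Keller map of $\bC^m$, with $q$ symmetric and bilinear. On $\bC^m\times\bC^m$, define the polynomial maps
\[
u(x,v):=J\Phi(x)^{-1}v,\qquad H(x,v):=\bigl(u,\,q(u,u)\bigr).
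\]
The image of $JH$ consists of vectors $(\delta,2q(u,\delta))$. These are killed by $du=J\Phi(x)^{-1}\bigl(dv-2q(dx,u)\bigr)$, so $(JH)^2=0$. Moreover,
\[
\Phi(x)-\Phi(x-tu)=t\bigl(v-tq(u,u)\bigr).
\]
For $t\neq0$, it follows that $(x,v)\mapsto x$ is a bijection from the solutions of $(x,v)-tH(x,v)=(0,w)$ to the solutions of $\Phi(x)=tw$. So Theorem \ref{Main-Poly} implies Wang's theorem, which is not used in our proofs.

We also see that the first block of $G_t(0,w)$ is $\Phi^{-1}(tw)$. For $q(s,s)=(0,s_1^2,\dots,s_{m-1}^2)$, it has degree $2^{m-1}$ in $t$.
\end{exam}

\section{\bf A Half-Space Criterion for Bijectivity}\label{S3}

In this section, we list some standard properties of cohomology with compact supports. We then prove two lemmas. The first separates the fibers of a function which omits a dense set of values. The second recognizes a bijection from the preimages of half-spaces.

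All spaces below are locally compact and Hausdorff. We write $H_c^*(X)$ for the sheaf cohomology of $X$ with compact supports and coefficients in $\bQ$.

\begin{defi}
A space $X$ is {\it negligible} if $H^k_c(X)=0$ for all $k\geq0$.
\end{defi}

The empty space is negligible. For the following facts, see \cite[Chapters III and VII]{Iv} or \cite[Chapters II and III]{KS}.

\begin{enumerate}
\item[(C1)] $H^k_c(\bR^n)$ equals $\bQ$ for $k=n$ and $0$ otherwise. A closed half-space in a real affine space of positive dimension is negligible.

\item[(C2)] If $Z$ is closed in $X$, there is a long exact sequence
\[
\cdots\to H^k_c(X\setminus Z)\to H^k_c(X)\to H^k_c(Z)\to H_c^{k+1}(X\setminus Z)\to\cdots.
\]
In particular, if two of $X$, $Z$ and $X\setminus Z$ are negligible, so is the third.

\item[(C3)] If $X$ is a disjoint union of open subsets $X_i$, then $H_c^*(X)=\bigoplus_iH_c^*(X_i)$.

\item[(C4)] If $f:X\to Y$ is continuous and all its fibers are negligible, then $X$ is negligible.

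\item[(C5)] If $f:X\to Y$ is proper and all its fibers are homeomorphic to a closed ball, then $H_c^*(X)\simeq H_c^*(Y)$.
\end{enumerate}

The last two facts follow from the spectral sequence
\[
H^p_c(Y,R^qf_!\bQ)\Longrightarrow H_c^{p+q}(X),
\]
because the stalk of $R^qf_!\bQ$ at $y$ is $H^q_c(f^{-1}(y))$. Note that in (C4) the map $f$ need not be proper or locally trivial.

\begin{lemma}\label{Separate}
Let $Z$ be negligible and $g:Z\to\bR$ a continuous function such that $\bR\setminus g(Z)$ is dense. Then every fiber of $g$ is negligible.
\end{lemma}

\begin{proof}
Fix $v\in\bR$. Choose sequences
\[
-\infty=a_0<a_1<a_2<\cdots,\qquad +\infty=b_0>b_1>b_2>\cdots,
\]
both converging to $v$, with $a_i,b_i\notin g(Z)$. The preimages under $g$ of the intervals $(a_i,a_{i+1})$ and $(b_{i+1},b_i)$ are both open and closed in $Z$. By (C3), the cohomology of each of them is a direct summand of $H_c^*(Z)=0$. Their disjoint union is $Z\setminus g^{-1}(v)$, which is therefore negligible, again by (C3). Now apply (C2).
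\end{proof}

\begin{lemma}\label{Radon}
Let $n\geq2$ and let $F:\bR^n\to\bR^n$ be a continuous map with discrete fibers. If the preimage under $F$ of every closed half-space is negligible, then $F$ is bijective.
\end{lemma}

\begin{proof}
Fix $y\in\bR^n$ and set $D:=F^{-1}(y)$. Consider the closed set
\[
A:=\{(x,\xi)\in\bR^n\times S^{n-1}\mid \xi\cdot(F(x)-y)\geq0\}.
\]
The fibers of the projection $A\to S^{n-1}$ are preimages of closed half-spaces. So $A$ is negligible by (C4).

The set $A$ contains $D\times S^{n-1}$ as a closed subset. Let $A'$ be its complement in $A$. The projection $A'\to\bR^n\setminus D$ is proper, and its fibers are closed hemispheres. By (C2) and (C5),
\[
H^{n-1}_c(D\times S^{n-1})\simeq H^n_c(A')\simeq H^n_c(\bR^n\setminus D).
\]
Since $D$ is discrete and $n\geq2$, the group on the left is a direct sum of copies of $\bQ$ indexed by $D$. For the same reasons $H_c^{n-1}(D)=H^n_c(D)=0$, so the group on the right is $H^n_c(\bR^n)=\bQ$. Hence $D$ has exactly one point.
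\end{proof}

\section{\bf Global Inversion along Affine Leaves}\label{S4}

In this section, we show that the invertibility of $\id-H$ can be tested one leaf at a time whenever $H$ has affine leaves. Theorems \ref{Main-Poly} and \ref{Main-Smooth} will follow.

Suppose that $H$ has affine leaves and set $F:=\id-H$. For $w\in E(x)$, the segment from $x$ to $x+w$ lies in $L(x)$, so
\[
H(x+w)-H(x)=\int_0^1N(x+sw)w\,ds\in E(x).
\]
Thus $F$ restricts to a map between parallel affine subspaces,
\begin{align}\label{Restr}
F:\ x+E(x)\longrightarrow F(x)+E(x).
\end{align}
Different leaves are in general not parallel, so it is not evident that their images are disjoint, or that they cover $\bR^n$. The next theorem is the central result of the paper.

\begin{theo}\label{Leaf-Thm}
Let $H:\bR^n\to\bR^n$ be a smooth map with affine leaves. If the map $(\ref{Restr})$ is a diffeomorphism for every $x$, then $F=\id-H$ is a diffeomorphism of $\bR^n$ onto itself.
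\end{theo}

\begin{proof}
If $n=1$, then either $H$ is constant or $\bR$ is a single leaf, and the claim is clear. So let $n\geq2$. The matrix $JF(x)=I-N(x)$ is invertible on $E(x)$ and induces the identity on $\bR^n/E(x)$. Hence $F$ is a local diffeomorphism, and its fibers are discrete. By Lemma \ref{Radon}, it is enough to show that preimages of closed half-spaces are negligible.

Fix a nonzero linear form $\xi$ on $\bR^n$. For $\Phi\in\{\id,F\}$ and $c\in\bR$, set
\[
X_\Phi(c):=\{x\in\bR^n\mid \xi(\Phi(x))\geq c\}.
\]
Let $g:=\xi\circ H$ and let $Z$ be the critical set of $g$. Since $dg_x=\xi\circ N(x)$, we have
\begin{align}\label{Crit}
Z=\{x\in\bR^n\mid \xi \text{ vanishes on } E(x)\}.
\end{align}
So $Z$ is closed and is a union of leaves.

\smallskip
{\it Step 1. For both choices of $\Phi$ and all $c$, the space $X_\Phi(c)\setminus Z$ is negligible.}

Let $Y_k$ be the set of points of $X_\Phi(c)\setminus Z$ at which $N$ has rank $k$. The sets $Y_0\cup\dots\cup Y_k$ are closed in $X_\Phi(c)\setminus Z$. So each $Y_k$ is locally compact, and by (C2) it suffices to show that each $Y_k$ is negligible.

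Since $N$ has constant rank on $Y_k$, the assignment $x\mapsto L(x)$ is a continuous map from $Y_k$ to the manifold of affine $k$-planes in $\bR^n$. The leaves form a partition, so each non-empty fiber of this map is $L\cap X_\Phi(c)$ for a leaf $L$ disjoint from $Z$. By hypothesis, $\Phi$ maps $L$ homeomorphically onto a parallel affine subspace $L'$. By Eq.\,(\ref{Crit}), $\xi$ is not constant on $L'$. The fiber is therefore homeomorphic to the closed half-space $L'\cap\{\xi\geq c\}$ of $L'$. By (C1) and (C4), $Y_k$ is negligible.

\smallskip
{\it Step 2. For all $v,c\in\bR$, the space
\[
Z(v,c):=\{x\in Z\mid g(x)=v,\ \xi(x)\geq c\}
\]
is negligible.}

The set $X_{\id}(c)$ is a closed half-space, so it is negligible. By Step 1 and (C2), so is $X_{\id}(c)\cap Z$. By Sard's theorem \cite{Sa}, the set $g(Z)$ of critical values of the smooth function $g$ has measure zero, so its complement is dense. We may thus apply Lemma \ref{Separate} to the restriction of $g$ to $X_{\id}(c)\cap Z$. Its fibers are the spaces $Z(v,c)$.

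\smallskip
{\it Step 3. For all $c$, the space $X_F(c)$ is negligible.}

We have $\xi\circ F=\xi-g$. So the fiber over $v$ of the map
\[
g:X_F(c)\cap Z\longrightarrow\bR
\]
is $Z(v,c+v)$. By Step 2 and (C4), $X_F(c)\cap Z$ is negligible. By Step 1 and (C2), so is $X_F(c)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main-Smooth}]
By Proposition \ref{Leaves}, $H$ has affine leaves and is constant on each of them. So the maps (\ref{Restr}) are translations, and Theorem \ref{Leaf-Thm} applies.

If $H$ is holomorphic, we view it as a smooth map of $\bR^{2n}$. Its real differential still has square zero. So $\id-H$ is a holomorphic diffeomorphism, and its inverse is holomorphic.
\end{proof}

To pass to polynomial maps, we use three standard facts (see \cite[Chapter I]{BCW} and \cite{E}).

\begin{enumerate}
\item[(P1)] An injective polynomial map $\bC^n\to\bC^n$ is a polynomial automorphism.
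\item[(P2)] The inverse of a polynomial automorphism of degree $d$ in $n$ variables over a field has degree at most $d^{n-1}$.
\item[(P3)] A polynomial map over $K$ is an automorphism if it becomes one modulo the nilradical of $K$.
\end{enumerate}

Recall also that a polynomial map $F$ with $F(0)=0$ and $JF(0)$ invertible has a unique formal inverse, whose coefficients lie in the same ring as those of $F$. So the invertibility of a Keller map is unaffected by an extension of fields. Every finitely generated field of characteristic zero embeds in $\bC$. Hence, for fields, it is enough to prove Theorems \ref{Main-Poly} and \ref{Main-Quad} over $\bC$.

\begin{proof}[Proof of Theorem \ref{Main-Poly}]
The case $K=\bC$ follows from Theorem \ref{Main-Smooth} and (P1). This gives the theorem for all fields of characteristic zero.

For general $K$, we may assume that $H(0)=0$. Since $I-JH(0)$ is invertible, $z-H$ has a formal inverse $G$. Let $d=\max(1,\deg H)$. For each prime ideal $\mathfrak p$ of $K$, the map $z-H$ is an automorphism over the fraction field of $K/\mathfrak p$. By (P2), the coefficients of $G$ in degrees greater than $d^{n-1}$ lie in every $\mathfrak p$. So $G$ is polynomial modulo the nilradical, and (P3) applies.
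\end{proof}

\begin{corol}\label{Cube-Leaves}
Let $H:\bR^n\to\bR^n$ be a smooth map with affine leaves such that $(JH)^3=0$. Then $\id-H$ is a diffeomorphism.
\end{corol}

\begin{proof}
Up to translations, the map (\ref{Restr}) is $w\mapsto w-H'(w)$ on $E(x)$, where $H'(w)=H(x+w)-H(x)$. The differential of $H'$ at $w$ is the restriction of $N(x+w)$ to its own image, so it has square zero. Apply Theorem \ref{Main-Smooth} to $H'$, and then Theorem \ref{Leaf-Thm} to $H$.
\end{proof}

\section{\bf Keller Maps with Quadratic Minimal Polynomials}\label{S5}

In this section, we work over $\bC$ and prove Theorem \ref{Main-Quad}. We first show that the eigenvalues of $JF$ must be constant. The case of one eigenvalue is then Theorem \ref{Main-Poly}. For two eigenvalues, we decompose $\bC^n$ as a sum of two subvarieties and compute Euler characteristics.

\begin{lemma}\label{Const-Eig}
Let $n\neq2$ and let $F$ be a Keller map of $\bC^n$ such that the minimal polynomial of $JF$ over $\bC(z)$ has degree at most two. Then its roots are nonzero constants.
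\end{lemma}

\begin{proof}
If there is only one root $\alpha$, then $\alpha^n=\det JF$ is a nonzero constant, and we are done.

Otherwise $n\geq3$. On a suitable open ball, the two roots $\alpha$ and $\beta$ are holomorphic and nowhere equal. There the tangent bundle is the direct sum of two holomorphic eigenbundles $E_\alpha$ and $E_\beta$, of ranks $k\geq l\geq1$, say. Then $k\geq2$, and
\begin{align}\label{Det}
\alpha^k\beta^l=\det JF\in\bC^\times.
\end{align}

Suppose first that $k\neq l$. Both $\alpha+\beta$ and $k\alpha+l\beta=\operatorname{tr}JF$ lie in $\bC(z)$, hence so do $\alpha$ and $\beta$. As roots of the characteristic polynomial, they are integral over $\bC[z]$, so they are polynomials. By Eq.\,(\ref{Det}), they are nonzero constants.

Now suppose that $k=l\geq2$. Here we follow Boillat's argument \cite{Bo}. For any local vector fields $X$ and $Y$, the symmetry of second derivatives gives
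\[
\partial_X(JF\cdot Y)-\partial_Y(JF\cdot X)=JF\cdot[X,Y].
\]
If $X$ and $Y$ are sections of $E_\alpha$, this becomes
\[
(\partial_X\alpha)Y-(\partial_Y\alpha)X=(JF-\alpha I)[X,Y].
\]
The left side lies in $E_\alpha$ and the right side in $E_\beta$, so both vanish. Taking $X$ and $Y$ from a local frame of $E_\alpha$, we see that $d\alpha$ vanishes on $E_\alpha$. In the same way, $d\beta$ vanishes on $E_\beta$. By Eq.\,(\ref{Det}), $d\alpha$ then vanishes on $E_\beta$ too. So $\alpha$ and $\beta$ are nonzero constants.
\end{proof}

\begin{lemma}\label{Product}
Let $P$ be a polynomial map of $\bC^n$ with $P(0)=0$ and $(JP)^2=JP$. Set $Q:=z-P$, $V_1:=Q^{-1}(0)$ and $V_2:=P^{-1}(0)$. Then addition is an isomorphism $V_1\times V_2\to\bC^n$, with inverse $(P,Q)$.
\end{lemma}

\begin{proof}
The idempotents $JP$ and $JQ$ have constant ranks $k$ and $n-k$. By the constant rank theorem, $P$ and $Q$ map a neighborhood of $0$ into submanifolds $M_1$ and $M_2$ of these dimensions. Since $P+Q=\id$, the map $(P,Q)$ has injective differential. So its image contains a neighborhood of $(0,0)$ in $M_1\times M_2$.

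Thus, for $x$ and $y$ near $0$, there is $w$ with $P(w)=P(x)$ and $Q(w)=Q(y)$. Necessarily $w=P(x)+Q(y)$. Hence
\begin{align}\label{Rect}
P\bigl(P(x)+Q(y)\bigr)=P(x),\qquad Q\bigl(P(x)+Q(y)\bigr)=Q(y).
\end{align}
These are polynomial identities, so they hold for all $x,y\in\bC^n$.

Setting $y=0$ or $x=0$ shows that $(P,Q)$ maps $\bC^n$ into $V_1\times V_2$. For $a\in V_1$ and $b\in V_2$, we have $a=P(a)$ and $b=Q(b)$. So Eq.\,(\ref{Rect}) gives $P(a+b)=a$ and $Q(a+b)=b$.
\end{proof}

Next, let us recall the Euler characteristic $\chi$ of complex algebraic varieties (see \cite{Vi}, \cite{Sc}). It is additive over finite partitions into locally closed subvarieties, and multiplicative for products. For a morphism $f:X\to Y$, the function $y\mapsto\chi(f^{-1}(y))$ is constant on the parts $Y_i$ of some such partition of $Y$. If $e_i$ denotes its value on $Y_i$, then
\begin{align}\label{Fubini}
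\chi(X)=\sum_ie_i\,\chi(Y_i).
\end{align}

\begin{propo}\label{Two-Eig}
Let $F$ be a polynomial map of $\bC^n$, $n\geq 1$, such that $(JF-\alpha I)(JF-\beta I)=0$ for distinct constants $\alpha,\beta\in\bC^\times$. Then $F$ is a polynomial automorphism.
\end{propo}

\begin{proof}
We may assume that $F(0)=0$. Lemma \ref{Product} applies to the map $P:=(F-\beta z)/(\alpha-\beta)$. Since $F=\alpha P+\beta Q$, we have
\begin{align}\label{Scale}
F(a+b)=\alpha a+\beta b\qquad(a\in V_1,\ b\in V_2).
\end{align}

Fix a nonzero complex linear form $\xi$. For $i=1,2$, write
\[
\chi\bigl(V_i\cap\{\xi=u\}\bigr)=e_i+\psi_i(u)\qquad(u\in\bC),
\]
where $e_i$ is an integer and $\psi_i$ has finite support. Set $m_i:=\sum_u\psi_i(u)$ and $e:=e_1e_2+e_1m_2+e_2m_1$. For $\lambda,\mu\in\bC^\times$ and $c\in\bC$, let
\[
X_{\lambda,\mu}(c):=\{(a,b)\in V_1\times V_2\mid\lambda\xi(a)+\mu\xi(b)=c\}.
\]
Applying Eq.\,(\ref{Fubini}) to the morphism $(a,b)\mapsto\xi(a)$, we get
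\begin{align}\label{Convol}
\chi\bigl(X_{\lambda,\mu}(c)\bigr)=e+\sum_{\lambda u+\mu v=c}\psi_1(u)\psi_2(v).
\end{align}

By Lemma \ref{Product}, $X_{1,1}(c)$ is isomorphic to an affine hyperplane, so its Euler characteristic is $1$ for every $c$. Taking $c$ generic gives $e=1$. Then Eq.\,(\ref{Convol}) says that the product of $\psi_1$ and $\psi_2$ is zero in the integral group ring of $(\bC,+)$. The integral group ring of a torsion-free abelian group is a domain, so $\psi_1=0$ or $\psi_2=0$. Therefore $\chi(X_{\alpha,\beta}(c))=1$ for all $c$. By Eq.\,(\ref{Scale}), the preimage under $F$ of every affine hyperplane has Euler characteristic $1$.

Finally, fix $y\in\bC^n$. Since $JF$ is everywhere invertible, $F^{-1}(y)$ is finite, say with $d$ points. Consider
\[
A:=\{(x,[\xi])\in\bC^n\times\bP^{n-1}\mid\xi(F(x)-y)=0\}.
\]
Projecting to $\bP^{n-1}$ gives $\chi(A)=n$. The fiber of $A$ over $x\in\bC^n$ is $\bP^{n-1}$ if $F(x)=y$, and a hyperplane of $\bP^{n-1}$ otherwise. So
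\[
n=\chi(A)=dn+(1-d)(n-1)=n-1+d.
\]
Hence $d=1$, and $F$ is an automorphism by (P1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main-Quad}]
As noted in Section \ref{S4}, we may take $K=\bC$. The hypothesis says that $I$, $JF$ and $(JF)^2$ are linearly dependent over $K(z)$, and this is unaffected by the change of fields.

By Lemma \ref{Const-Eig}, we have $(JF-\alpha I)(JF-\beta I)=0$ for some $\alpha,\beta\in\bC^\times$. If $\alpha\neq\beta$, apply Proposition \ref{Two-Eig}. If $\alpha=\beta$, apply Theorem \ref{Main-Poly} to $H=z-\alpha^{-1}F$.
\end{proof}

\section{\bf Applications to Envelopes and to Rooted Trees}\label{S6}

In this section, we first apply Theorem \ref{Main-Poly} to two classes of maps whose own Jacobian matrices need not satisfy a quadratic equation. We then state the theorem in terms of the generating function of rooted trees studied in \cite{Z1}.

The first application says that the envelope of a linear system of automorphisms is an automorphism.

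\begin{theo}\label{Envelope}
Let $\Lambda_0,\dots,\Lambda_k$ be polynomial maps of $\bC^m$ such that $\Lambda^p:=\Lambda_0+\sum_{j=1}^kp_j\Lambda_j$ is an automorphism for every $p\in\bC^k$. Let $h=(h_1,\dots,h_k):\bC^m\to\bC^k$ be a polynomial map with
\begin{align}\label{Env-Cond}
\sum_{j=1}^k\frac{\partial h_j}{\partial s_i}(s)\,\Lambda_j(s)=0\qquad(1\leq i\leq m).
\end{align}
Then $\Phi:=\Lambda_0+\sum_{j=1}^kh_j\Lambda_j$ is an automorphism.
\end{theo}

\begin{proof}
By (P1), applied to $(p,s)\mapsto(p,\Lambda^p(s))$, the map $u(p,w):=(\Lambda^p)^{-1}(w)$ is polynomial. Define $H(p,w):=(h(u(p,w)),0)$ on $\bC^k\times\bC^m$. Differentiating $\Lambda^p(u)=w$ gives
\[
du=J\Lambda^p(u)^{-1}\Bigl(dw-\sum_{j=1}^k\Lambda_j(u)\,dp_j\Bigr).
\]
The image of $JH$ consists of vectors $(Jh(u)\delta,0)$, and $du$ kills them by Eq.\,(\ref{Env-Cond}). So $(JH)^2=0$.

By Theorem \ref{Main-Poly}, for each $w$ there is exactly one $p$ with $p=h(u(p,w))$. The maps $p\mapsto u(p,w)$ and $s\mapsto h(s)$ are inverse bijections between the solutions of this equation and those of $\Phi(s)=w$. So $\Phi$ is bijective, and (P1) applies.
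\end{proof}

\begin{exam}
Let $R$ be a polynomial map of $\bC^m$ such that the matrices $JR(s)$ span a vector space $\mathcal L$ of nilpotent matrices. The affine maps $s\mapsto s-Ms+b$, with $M\in\mathcal L$ and $b\in\bC^m$, form a linear system of automorphisms. The choice $M=JR(s)$, $b=JR(s)s-R(s)$ satisfies Eq.\,(\ref{Env-Cond}), and gives $\Phi(s)=s-R(s)$. So Sun's theorem on additive-nilpotent Jacobian matrices (see \cite{GBDS}) follows from the special case of Theorem \ref{Envelope} in which all $\Lambda_j$ are affine.
\end{exam}

The second application removes the homogeneity assumption from the invertibility theorems of \cite{YB} and \cite{ABCH}.

\begin{corol}\label{Ridge}
Let $H\in\bC[z]^n$ be such that each component $H_i$ is a polynomial in a single linear form $\ell_i(z)$. If $(JH)^3=0$, then $z-H$ is an automorphism.
\end{corol}

\begin{proof}
Write $H_i=\varphi_i(\ell_i(z))$. If $H_i$ is a constant $c_i$, we choose $\ell_i=0$ and $\varphi_i(s)=s+c_i$. Let $A$ be the matrix with rows $\ell_i$, and set $\varphi(u):=(\varphi_1(u_1),\dots,\varphi_n(u_n))$. Then $H=\varphi(Az)$ and $JH=DA$, where the diagonal matrix $D=J\varphi(Az)$ is invertible over $\bC(z)$. So $(JH)^3=0$ gives $(AD)^2A=0$.

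This means that the self-map $u\mapsto A\varphi(u)$ of $\im A$ has square-zero Jacobian matrix. By Theorem \ref{Main-Poly}, $u\mapsto u-A\varphi(u)$ is injective on $\im A$. If $z-H(z)=y$, then $u=Az$ satisfies $u-A\varphi(u)=Ay$. So $y$ determines $u$, and hence also $z=y+\varphi(u)$. Now apply (P1).
\end{proof}

We now turn to rooted trees. Following \cite{Z1}, with the label set $W=\{1\}$, let $|T|$ be the number of non-root vertices of a rooted tree $T$ and $\alpha(T)$ the order of its automorphism group. Let $B_+(T_1,\dots,T_k)$ be the tree obtained by joining the roots of $T_1,\dots,T_k$ to a new root. The second component of the noncommutative symmetric system of \cite{Z1} is
\[
\tilde g(t)=\sum_T\frac{t^{|T|}}{\alpha(T)}\,T,
\]
and its coefficients are the images of the complete noncommutative symmetric functions.

A map $H\in K[z]^n$ turns each tree $T=B_+(T_1,\dots,T_k)$ into a differential operator $D_T$ on $K[z]$, by the recursion
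\[
D_Tf:=f^{(k)}\bigl(D_{T_1}H,\dots,D_{T_k}H\bigr).
\]
Here $f^{(k)}$ is the $k$-th derivative of $f$, viewed as a symmetric $k$-linear form. For the tree with one vertex, $D_T$ is the identity.

\begin{corol}\label{Trees}
If $H\in K[z]^n$ satisfies $(JH)^2=0$, then, for each $f\in K[z]$,
\[
\sum_{|T|=m}\frac{1}{\alpha(T)}\,D_Tf=0\qquad\text{for all sufficiently large } m.
\]
In other words, $\tilde g(t)$ maps $K[z]$ into $K[z,t]$.
\end{corol}

\begin{proof}
We recall the derivation of the tree formula (\cite{BCW}, \cite{Wr1}). Set $w:=\sum_Tt^{|T|+1}D_TH/\alpha(T)$. If the branches at the root of $T$ are $j_i$ copies of distinct trees $T_i$, then $\alpha(T)=\prod_ij_i!\,\alpha(T_i)^{j_i}$. So Taylor's formula gives, in $K[z][[t]]$,
\begin{align}\label{Tree-Formula}
f(z+w)=\sum_T\frac{t^{|T|}}{\alpha(T)}\,D_Tf.
\end{align}
Taking for $f$ the components of $H$, we get $tH(z+w)=w$, that is, $F_t(z+w)=z$. By Theorem \ref{Main-Poly} over the ring $K[t]$, the map $F_t=z-tH$ has an inverse $G_t\in K[z,t]^n$. Hence $z+w=G_t(z)$, and the left side of Eq.\,(\ref{Tree-Formula}) is a polynomial in $t$.
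\end{proof}

We close with two remarks on what is left open.

\begin{rmk}
By Example \ref{Ex-Wang}, the point from which the sums in Corollary \ref{Trees} vanish cannot be bounded independently of $H$, even for linear $f$. Our proof does not exhibit the cancellation among the trees, and it would be interesting to have a combinatorial proof. We do not know whether there is a bound depending only on $\deg H$ and $\deg f$.
\end{rmk}

\begin{rmk}
Wright \cite{Wr2} proved that $z-\nabla P$ is invertible when $P$ is homogeneous and the cube of its Hessian matrix vanishes. We do not know whether homogeneity can be dropped there. Corollary \ref{Cube-Leaves} shows that it can when $\nabla P$ has affine leaves.
\end{rmk}

\end{document}
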